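\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\pcal}{{\mathcal P}}
\newcommand{\setm}{\setminus}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\concat}{{}^{\frown}}

\title[Superatomic Boolean algebras from Kurepa trees]
{Superatomic Boolean algebras constructed from Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Kurepa tree and a forcing whose conditions are small
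semilattices, we give a short, self-contained proof of the following
theorem of Mart\'{\i}nez and Soukup. Let $\ka^{<\ka}=\ka$,
$2^\ka=\ka^+$ and $\la\ge\ka^{++}$, and let $\eta<\ka^{++}$ have
cofinality $\ka^+$. Then $\seq{\ka}_\eta\concat\seq{\la}$ is the
cardinal sequence of a superatomic Boolean algebra in a
cardinal-preserving generic extension. The proof needs no trees of
intervals, no orbits and no strongly unbounded functions.
\end{abstract}

\maketitle

\section{Introduction}

Superatomic Boolean algebras are the clopen algebras of compact
Hausdorff scattered spaces; see \cite[\S 17]{Ko} for the basic theory.
For such a space $Y$, let $Y^\alpha$ be its $\alpha^{th}$
Cantor-Bendixson derivative and let
$I_\alpha(Y)=Y^\alpha\setm Y^{\alpha+1}$. The {\em cardinal sequence}
of $Y$, and of its clopen algebra, lists the cardinalities of the
infinite levels $I_\alpha(Y)$. A {\em $(\ka,\eta,\la)$-Boolean algebra}
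is a superatomic Boolean algebra with cardinal sequence
$\seq{\ka}_\eta\concat\seq{\la}$. Thus its levels below $\eta$ have
size $\ka$, and level $\eta$, the last infinite one, has size $\la$.

Roitman \cite{R} forced an $(\omega,\omega_1,\omega_2)$-Boolean algebra,
and Koepke and Mart\'{\i}nez \cite{KM} obtained
$(\ka,\ka^+,\ka^{++})$-Boolean algebras for regular $\ka$.
Mart\'{\i}nez and Soukup \cite[Theorem 1]{MS2} then proved the next
result, which they stated for $\la\ge\ka^{+++}$. Our aim is to give a
simpler proof of it.

\begin{theorem}\label{tm:main}
Let $\ka$ and $\la$ be infinite cardinals with $\ka^{<\ka}=\ka$,
$2^\ka=\ka^+$ and $\la\ge\ka^{++}$. If $\ka^+\le\eta<\ka^{++}$ and
$\cf(\eta)=\ka^+$, then some cardinal-preserving generic extension
contains a $(\ka,\eta,\la)$-Boolean algebra.
\end{theorem}

Starting from GCH, one gets the following instances.

\begin{corollary}
Each of $\seq{\omega}_{\omega_1}\concat\seq{\omega_3}$ and
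$\seq{\omega_1}_{\omega_2}\concat\seq{\omega_4}$ is consistently the
cardinal sequence of a superatomic Boolean algebra.
\end{corollary}

The proof in \cite{MS2} starts from Koszmider's theorem \cite{K} that a
strongly unbounded function on $\la$ can be forced. It then uses the
trees of intervals and the orbits of Mart\'{\i}nez \cite{M}. To verify
the chain condition, conditions are moved into the poset of \cite{M},
amalgamated there by a strengthened form of the chain condition argument
of that paper, and moved back. The later paper \cite{MS3} realizes many
more cardinal sequences. It also relies on Koszmider's theorem and on
orbits.

In place of a strongly unbounded function we use a {\em tree-like}
function, defined in Section 2. The splitting function of a Kurepa tree
is tree-like, so the classical forcing for adding such a tree reduces
Theorem \ref{tm:main} to the following statement. Strongly unbounded
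functions are tree-like too, so this statement also contains
\cite[Theorem 3]{MS2}.

\begin{theorem}\label{tm:forcing}
Let $\ka$ and $\la$ be infinite cardinals with $\ka^{<\ka}=\ka$ and
$\la\ge\ka^{++}$, and let $\eta<\ka^{++}$ have cofinality $\ka^+$. If
there is a tree-like function $F:[\la]^2\to\ka^+$, then a $\ka$-closed
poset with the $\ka^+$-chain condition adds a
$(\ka,\eta,\la)$-Boolean algebra.
\end{theorem}

The main simplification is in the poset. We enumerate the points below
the top level in order type $\ka^+$, {\em without regard to their
levels}, and we ask that the meet of two incomparable points should come
no later in this enumeration than either of them. This one requirement
replaces the trees of intervals, the orbits, and the interpolation axiom
(P5) of \cite{MS2}. Two conditions can then be amalgamated by a single
formula, which treats the top level together with the others.

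Several ingredients come from earlier work. Forcing a graded poset whose
meets are controlled by an auxiliary function goes back to \cite{R} and
\cite{BS}. Amalgamating two conditions by placing a third copy beneath
them is the idea of \cite[Definition 2.4]{M}. Our Claim \ref{cl:root}
corresponds to \cite[Lemma 22]{MS2}, and the ordinals $\gamma(x)$ in
Claim \ref{cl:copy} are a variant of the limit levels $\delta_i$ in
\cite{MS1,MS3}. Kurepa trees have been used before to secure chain
conditions, for example in \cite{Mi}.

As usual, the algebra will be read off from a partial order. By a {\em
semilattice} we mean a poset with a least element $0$ in which any two
elements $x,y$ have a greatest lower bound $x\wedge y$. The next lemma
is a special case of a lemma of Bagaria \cite[Lemma 1]{Ba}.

\begin{lemma}\label{lm:space}
Let $\seq{T,\preceq}$ be a semilattice, and let $T\setm\{0\}$ be
partitioned into infinite sets $T_\alpha$, $\alpha\le\eta$. Write
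$\pi(x)=\alpha$ for $x\in T_\alpha$, and $\pi(0)=-1$. Suppose that
\begin{enumerate}[(1)]
\item $x\prec y$ implies $\pi(x)<\pi(y)$;
\item if $0\le\alpha<\pi(t)$, then infinitely many $s\in T_\alpha$
satisfy $s\prec t$.
\end{enumerate}
Then $\seq{|T_\alpha|:\alpha\le\eta}$ is the cardinal sequence of a
superatomic Boolean algebra.
\end{lemma}

Section 2 deals with tree-like functions, Section 3 contains the proof
of Theorem \ref{tm:forcing}, and the Appendix gives a proof of Lemma
\ref{lm:space}. Apart from Stone duality, we assume only the
$\Delta$-system lemma and the elementary theory of forcing, as in
\cite{Ku}.

\section{Combinatorial notions}

From now on, $\ka$ and $\la$ are infinite cardinals with
$\ka^{<\ka}=\ka$ and $\la\ge\ka^{++}$. In particular, $\ka$ is regular.
For a function $F:[\la]^2\to\ka^+$ we adopt the convention
$F\{x,x\}=\ka^+$.

\begin{definition}
A function $F:[\la]^2\to\ka^+$ is {\em tree-like} iff the following
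holds. Whenever $\delta<\ka^+$, $|A|<\ka$, and the maps
$x\mapsto x_\nu$ $(\nu<\ka^+)$ are injections of $A$ into $\la$ with
pairwise disjoint ranges, there are $\mu\ne\nu$ such that
\begin{equation}\tag{$\star$}
F\{x_\mu,y_\nu\}\ge\min(\delta,F\{x_\mu,y_\mu\})
\quad\text{for all }x,y\in A.
\end{equation}
\end{definition}

A $\ka^+$-strongly unbounded function is one for which $\mu\neq\nu$ can
always be found with $F\{x_\mu,y_\nu\}>\delta$ for all $x,y\in A$. Such
a function is obviously tree-like.

\begin{lemma}\label{lm:kurepa}
If $2^\ka=\ka^+$, then there is a tree-like function on $\la$ in a
cardinal-preserving generic extension that has no new $\ka$-sequences
of ordinals.
\end{lemma}

\begin{proof}
It suffices to add the branches of a Kurepa tree, that is, distinct
functions $f_x:\ka^+\to2$ $(x<\la)$ such that
\begin{equation}\label{eq:kurepa}
|\{f_x\rest\delta:x<\la\}|\le\ka\quad\text{for every }\delta<\ka^+.
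\end{equation}
Indeed, let $F\{x,y\}$ be the first ordinal at which $f_x$ and $f_y$
differ. Given $\delta$, $A$ and the injections, there are at most
$\ka^{<\ka}=\ka$ possible sequences
$\seq{f_{y_\nu}\rest\delta:y\in A}$. Any $\mu\ne\nu$ that give the same
sequence satisfy $(\star)$.

To add the $f_x$ we use Stewart's forcing (see \cite{J}). A condition
is a triple $\seq{\alpha,K,g}$, where $\alpha<\ka^+$, the set
$K\subseteq{}^{\le\alpha}2$ has size at most $\ka$ and is closed under
initial segments, and $g$ maps a non-empty subset of $\la$ of size at
most $\ka$ into $K\cap{}^\alpha2$. We let $\seq{\alpha',K',g'}$ extend
$\seq{\alpha,K,g}$ iff $\alpha'\ge\alpha$, $K'\cap{}^{\le\alpha}2=K$,
$\dom g'\supseteq\dom g$, and $g'(x)\supseteq g(x)$ for $x\in\dom g$.

A decreasing sequence of conditions $\seq{\alpha_i,K_i,g_i}$ of length
at most $\ka$ has the lower bound given by $\alpha=\sup_i\alpha_i$,
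$g(x)=\bigcup_ig_i(x)$ and $K=\bigcup_iK_i\cup\operatorname{ran}g$. So
the poset is $\ka^+$-closed. Since $2^\ka=\ka^+$, there are only $\ka^+$
pairs $\seq{\alpha,K}$. By the $\Delta$-system lemma, among $\ka^{++}$
conditions we can find two with the same $\alpha$ and $K$ whose third
coordinates agree on their common domain. These two are compatible.
Hence cardinals are preserved.

Any $x<\la$ can be added to $\dom g$ by repeating an old value. We can
also increase $\alpha$ at will, prolonging the sequences $g(x)$
arbitrarily and adding their initial segments to $K$. So the unions
$f_x$ of the sequences $g(x)$ along a generic filter are distinct
functions on $\ka^+$. If $\seq{\alpha,K,g}$ is in the filter and
$\alpha\ge\delta$, then every $f_x\rest\delta$ lies in $K$. This gives
\eqref{eq:kurepa}.
\end{proof}

In this extension we still have $\ka^{<\ka}=\ka$ and $\cf(\eta)=\ka^+$.
So Theorem \ref{tm:main} follows from Lemma \ref{lm:kurepa} and Theorem
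\ref{tm:forcing}.

\section{Proof of the Main Theorem}

Let $\eta$ and $F$ be as in Theorem \ref{tm:forcing}. The underlying set
of our semilattice will be $\la$, and its least element will be the
ordinal $0$. We call $x<\la$ a {\em low} point if $x<\ka^+$, and a {\em
top} point otherwise. Since $|\eta|=\ka^+$, we can fix a partition of
$\ka^+\setm\{0\}$ into sets $T_\alpha$, $\alpha<\eta$, of size $\ka$.
Any such partition will do. Put $T_\eta=\la\setm\ka^+$, and define $\pi$
as in Lemma \ref{lm:space}. For distinct $x,y<\la$ let
\[
d\{x,y\}=
\begin{cases}
F\{x,y\}&\text{if $x$ and $y$ are both top points,}\\
\min(x,y)&\text{otherwise.}
\end{cases}
\]
Thus $d\{x,y\}<\ka^+$. Between points, the symbols $<$ and $\le$ always
denote the usual order of the ordinals.

We define the poset $\pcal=\seq{P,\le}$ by letting
$p=\seq{X,\preceq}\in P$ iff
\begin{enumerate}[(P1)]
\item $X\in[\la]^{<\ka}$, and $\seq{X,\preceq}$ is a semilattice whose
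least element is the ordinal $0$;
\item $x\prec y$ implies $\pi(x)<\pi(y)$;
\item if $x,y\in X$ are $\preceq$-incomparable, then
$x\wedge y\le d\{x,y\}$.
\end{enumerate}
We put $q\le p$ iff $p$ is a subsemilattice of $q$. The union of a
decreasing sequence of fewer than $\ka$ conditions is a condition, so
$\pcal$ is $\ka$-closed.

\begin{lemma}\label{lm:generic}
If $\pcal$ preserves cardinals, then it adds a
$(\ka,\eta,\la)$-Boolean algebra.
\end{lemma}

\begin{proof}
Let $p=\seq{X,\preceq}\in P$ and $s\in\la\setm X$. Let $W$ be either
empty or of the form $\{y\in X:t\preceq y\}$, where $t\in X$ and
$\pi(s)<\pi(t)$. Add $s$ to $p$, with $0$ as its only strict predecessor
and with $W$ as its set of strict successors. As $W$ is closed upwards
and under $\wedge$, the old meets do not change. A point incomparable
with $s$ meets $s$ in $0$. So we obtain a condition extending $p$.

By density, the union of a generic filter is therefore a semilattice on
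$\la$ that satisfies (1) and (2) of Lemma \ref{lm:space}.
\end{proof}

It remains to prove the following lemma.

\begin{lemma}\label{lm:cc}
$\pcal$ satisfies the $\ka^+$-chain condition.
\end{lemma}

\begin{proof}
Let $p_\nu=\seq{X_\nu,\preceq_\nu}\in P$ for $\nu<\ka^+$. After thinning
out this sequence, we shall build a new copy of the common isomorphism
type of the $p_\nu$. We shall then choose two of the conditions and
amalgamate them, with the new copy supplying the missing meets.

Write $\seq{L,\preceq}=p_0$, and let $\wedge$ be the meet of $L$. Since
$\ka^{<\ka}=\ka$, we may assume that
\begin{itemize}
\item the sets $X_\nu$ form a $\Delta$-system with root $R$;
\item for each $\nu$ there is an isomorphism $x\mapsto x_\nu$ of $L$
onto $p_\nu$ that fixes $R$ pointwise and sends low points to low points
and top points to top points.
\end{itemize}
So for $x\in L\setm R$ the points $x_\nu$ are pairwise distinct. Let
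$S=R\cap\ka^+$. Top points are maximal by (P2), so every non-maximal
element of $L$ that lies in $R$ belongs to $S$.

\begin{claim}\label{cl:root}
$R$ is closed under $\wedge$. If $s\in S$ and $y\in L$, then either
$y\preceq s$ or $y\wedge s\in S$.
\end{claim}

\begin{proof}
Both assertions are trivial for comparable points. Let $x,y\in L$ be
incomparable. By (P3), $(x\wedge y)_\nu\le d\{x_\nu,y_\nu\}$ for all
$\nu$. The right-hand side equals $d\{x,y\}$ if $x,y\in R$, and it is at
most $x$ if $x\in S$. In either case $(x\wedge y)_\nu$ takes at most
$\ka$ values, all of them low. Hence $x\wedge y\in S$.
\end{proof}

Next we construct the new copy.

\begin{claim}\label{cl:copy}
There is an injection $x\mapsto x_*$ of $L$ into $\la$ that fixes $R$
pointwise and has the following properties:
\begin{enumerate}[(a)]
\item if $x\prec y$, then $\pi(x_*)<\pi(y_*)$;
\item if $y\notin R$, then $y_*$ is low, and $x_*\le y_*$ for all
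$x\preceq y$;
\item if $y\notin R$, then $\pi(y_*)<\pi(y_\nu)$ for all but at most
$\ka$ many $\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
For $x\in L$ let $\gamma(x)$ be the least $\gamma\ge-1$ such that
$\pi(x_\nu)\le\gamma$ for $\ka^+$ many $\nu$. Then $x\preceq y$ implies
$\gamma(x)\le\gamma(y)$, and $\gamma(x)=\pi(x)$ for $x\in R$.

If $y\notin R$, then $\cf(\gamma(y))=\ka^+$. For a top point $y$ this
holds because $\gamma(y)=\eta$. For a low point $y$, each level contains
at most $\ka$ of the points $y_\nu$. So $\pi(y_\nu)<\gamma(y)$ for
$\ka^+$ many $\nu$, while for each $\beta<\gamma(y)$ at most $\ka$ many
$\nu$ satisfy $\pi(y_\nu)\le\beta$. Hence the cofinality of $\gamma(y)$
exceeds $\ka$, and it is $\ka^+$ because $\gamma(y)<\ka^{++}$.

Put $x_*=x$ for $x\in R$. Enumerate $L\setm R$ so that $\pi$ is
non-decreasing. Along this enumeration we choose low points $y_*$ with
$\pi(y_*)<\gamma(y)$. When we reach $y$, every $x\prec y$ satisfies
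$\pi(x_*)<\gamma(y)$. Indeed, if $x\notin R$ then
$\pi(x_*)<\gamma(x)\le\gamma(y)$, and if $x\in R$ then
$\pi(x)<\pi(y_\nu)$ for all $\nu$. Since $|L|<\ka$ and
$\cf(\gamma(y))=\ka^+$, there are $\ka^+$ many low points $t$ such that
\[
\pi(x_*)<\pi(t)<\gamma(y)\quad\text{for all }x\prec y.
\]
Let $y_*$ be such a point that is larger, as an ordinal, than all
members of $S$ and all points chosen before.

This gives injectivity, (b), and (a) for $y\notin R$. If $x\prec y$ with
$y\in R$ and $x\notin R$, then
$\pi(x_*)<\gamma(x)\le\gamma(y)=\pi(y_*)$. For $x,y\in R$, (a) is just
(P2). Finally, (c) follows from $\pi(y_*)<\gamma(y)$ and the minimality
of $\gamma(y)$.
\end{proof}

Let $X_*=\{x_*:x\in L\}$, and fix $\delta<\ka^+$ above all low points of
$X_*$. For all but at most $\ka$ many $\xi<\ka^+$ we have
\begin{equation}\label{eq:above}
x_\xi>\delta\quad\text{and}\quad\pi(x_*)<\pi(x_\xi)
\qquad\text{for all }x\in L\setm R.
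\end{equation}
As $F$ is tree-like, among these indices there are $\mu\ne\nu$ that
satisfy $(\star)$ for $\delta$ and for the set $A$ of top points of
$L\setm R$. We show that $p_\mu$ and $p_\nu$ are compatible.

By \eqref{eq:above}, any two of the three {\em copies} $X_*$, $X_\mu$,
$X_\nu$ intersect exactly in $R$. Let $X$ be their union. For $u\in X$
let $\bar u$ be the unique $x\in L$ with $u\in\{x_*,x_\mu,x_\nu\}$, and
put
\[
c(u)=\{\xi\in\{\mu,\nu\}:u\in X_\xi\}.
\]
For $x,y\in L$ write $x\ll y$ iff $x\preceq s\preceq y$ for some
$s\in S$. Now we define, for $u,v\in X$,
\begin{equation}\label{eq:order}
u\tleq v\quad\text{iff}\quad
\bar u\ll\bar v\ \text{ or }\
\bigl(\bar u\preceq\bar v\text{ and }c(u)\subseteq c(v)\bigr).
\end{equation}
The next claim completes the proof of the lemma.

\begin{claim}
$\seq{X,\tleq}$ is a condition extending $p_\mu$ and $p_\nu$.
\end{claim}

\begin{proof}
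The relation $\tleq$ is reflexive. It is transitive because each of
$x\preceq y\ll z$ and $x\ll y\preceq z$ implies $x\ll z$. As $0\in S$,
we have $0\tleq u$ for all $u$. Moreover,
\begin{equation}\label{eq:copies}
x_\xi\tleq y_\xi\quad\text{iff}\quad x\preceq y
\qquad(x,y\in L,\ \xi\in\{*,\mu,\nu\}).
\end{equation}
Indeed, if $x\prec y$, then either $x\in S$ and so $x\ll y$, or
$x\notin R$ and so $c(x_\xi)\subseteq c(y_\xi)$. The converse is
immediate from \eqref{eq:order}.

\smallskip\noindent
(P2) Let $u\tleq v$ and $u\ne v$. If $u$ and $v$ lie in a common copy,
then $\pi(u)<\pi(v)$ by \eqref{eq:copies}, using (P2) for $p_\mu,p_\nu$
or Claim \ref{cl:copy}(a). Otherwise $u,v\notin R$, and
\eqref{eq:order} leaves two possibilities. If
$\bar u\prec s\prec\bar v$ with $s\in S$, then $\pi(u)<\pi(s)<\pi(v)$,
since $s$ belongs to every copy. If not, then $u=x_*$ and $v=y_\xi$ with
$x\preceq y$ and $\xi\in\{\mu,\nu\}$, and
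$\pi(x_*)<\pi(x_\xi)\le\pi(y_\xi)$ by \eqref{eq:above}. In particular,
$\tleq$ is a partial order.

\smallskip
For the rest of the proof, fix $\tleq$-incomparable $u,v\in X$. Write
$x=\bar u$, $y=\bar v$ and $z=x\wedge y$, and let
\[
w=\begin{cases}
z_\xi&\text{if $u,v\in X_\xi$, where $\xi\in\{\mu,\nu\}$,}\\
z_*&\text{if there is no such $\xi$.}
\end{cases}
\]
If both values of $\xi$ apply, then $u,v\in R$, and so $z\in R$ by Claim
\ref{cl:root}. Thus $w$ is well defined, and
$c(u)\cap c(v)\subseteq c(w)$.

\smallskip\noindent
(P1) We show that $w$ is the meet of $u$ and $v$. It is a lower bound by
\eqref{eq:copies}, together with $x_*\tleq u$ and $y_*\tleq v$. Let
$t\tleq u,v$, so that $\bar t\preceq z$. If
$c(t)\subseteq c(u)\cap c(v)$, then $t\tleq w$. Otherwise we may assume
by symmetry that $\bar t\preceq s\preceq x$ for some $s\in S$. We cannot
have $y\preceq s$, as this would give $v\tleq u$. So $y\wedge s\in S$ by
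Claim \ref{cl:root}. Since $\bar t\preceq y\wedge s\preceq z$, we get
$\bar t\ll z$, and again $t\tleq w$.

Hence $\seq{X,\tleq}$ is a semilattice, and $p_\mu$ and $p_\nu$ are
subsemilattices of it.

\smallskip\noindent
(P3) We must show that $w\le d\{u,v\}$. If $u,v\in X_\mu$ or
$u,v\in X_\nu$, this is inherited from $p_\mu$ or $p_\nu$. So assume
that neither holds. Then $w=z_*$. This point is low, being non-maximal,
and therefore $w<\delta$.

\smallskip\noindent
{\em Case 1. One of $u,v$ is low.}

By symmetry it is enough to check that $w\le u$. If $u\in X_*\setm R$,
this is Claim \ref{cl:copy}(b). If $u\notin X_*$ or $u$ is a top point,
then $u>\delta>w$. There remains the case $u\in S$. Here $v\in X_*$ by
our assumption, so $x$ and $y$ are incomparable by \eqref{eq:copies}.
Then $z\in S$ by Claim \ref{cl:root}, and (P3) for $p_0$ gives
$w=z\le x=u$.

\smallskip\noindent
{\em Case 2. Both $u$ and $v$ are top points.}

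All points of $X_*\setm R$ are low, so we may assume that $u=x_\mu$ and
$v=y_\nu$ with $x,y\in A$. We have $w\le F\{x_\mu,y_\mu\}$. This is
trivial if $x=y$. If $x\ne y$, then $x_\mu$ and $y_\mu$ are
incomparable, so $z_*\le z_\mu\le F\{x_\mu,y_\mu\}$ by \eqref{eq:above}
and (P3) for $p_\mu$. Now $(\star)$ yields
\[
w\le\min(\delta,F\{x_\mu,y_\mu\})\le F\{x_\mu,y_\nu\}=d\{u,v\}.
\qedhere
\]
\end{proof}

So $\pcal$ has no antichain of size $\ka^+$.
\end{proof}

Being $\ka$-closed and $\ka^+$-c.c., $\pcal$ preserves cardinals. By
Lemma \ref{lm:generic}, this proves Theorem \ref{tm:forcing}, and with
it Theorem \ref{tm:main}.

\section{Appendix}

For completeness we include the standard argument for Lemma
\ref{lm:space}.

\begin{proof}[Proof of Lemma \ref{lm:space}]
Put $Z=T\setm\{0\}$. Let $Y$ be the family of all subsets of $Z$ that
are closed upwards and under $\wedge$. It is a closed subspace of $2^Z$,
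so it is compact, Hausdorff and zero-dimensional. By (1), every
non-empty member of $Y$ has a minimal element, which must be its least
element. Identifying $x\in Z$ with $\{y:x\preceq y\}$, we may therefore
regard $Z$ as the open subspace $Y\setm\{\emptyset\}$.

The sets $U(t)=\{x\in Z:x\preceq t\}$ and their complements form a
subbase of $Z$, and $U(x)\cap U(y)=U(x\wedge y)$. So a neighbourhood
base at $x\in Z$ consists of the sets
\[
U(x)\setm\bigcup\{U(y):y\in E\},
\]
where $E$ is a finite set of strict predecessors of $x$.

We check by induction that $Z^\alpha=\{x\in Z:\pi(x)\ge\alpha\}$ for
$\alpha\le\eta+1$. Only the successor step needs an argument. If
$\pi(x)=\alpha$, then $U(x)\cap Z^\alpha=\{x\}$. If $\pi(x)>\alpha$ and
$E$ is as above, let $\beta=\max(\{\alpha\}\cup\pi[E])<\pi(x)$. By (2)
there is an $s\in T_\beta\setm E$ with $s\prec x$. By (1), $s$ lies in
the neighbourhood given by $E$. So $x$ is not isolated in $Z^\alpha$.

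Since $Y^\eta$ is infinite and compact, $Y^{\eta+1}$ is non-empty, and
so it consists of the single point of $Y\setm Z$. Hence $Y$ is scattered
and $I_\alpha(Y)=T_\alpha$ for all $\alpha\le\eta$. The clopen algebra
of $Y$ is as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J. Bagaria, {\em Locally-generic Boolean algebras and
cardinal sequences}, Algebra Universalis 47 (2002), 283--302.

\bibitem{BS} J. E. Baumgartner and S. Shelah, {\em Remarks on
superatomic Boolean algebras}, Ann. Pure Appl. Logic 33 (1987),
109--129.

\bibitem{J} T. Jech, {\em Trees}, J. Symbolic Logic 36 (1971), 1--14.

\bibitem{KM} P. Koepke and J. C. Mart\'{\i}nez, {\em Superatomic Boolean
algebras constructed from morasses}, J. Symbolic Logic 60 (1995),
940--951.

\bibitem{Ko} S. Koppelberg, {\em Handbook of Boolean Algebras}, Vol. 1,
North-Holland, Amsterdam, 1989.

\bibitem{K} P. Koszmider, {\em Universal matrices and strongly unbounded
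functions}, Math. Res. Lett. 9 (2002), 549--566.

\bibitem{Ku} K. Kunen, {\em Set Theory. An Introduction to Independence
Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{M} J. C. Mart\'{\i}nez, {\em A forcing construction of
thin-tall Boolean algebras}, Fund. Math. 159 (1999), 99--113.

\bibitem{MS1} J. C. Mart\'{\i}nez and L. Soukup, {\em Cardinal sequences
of LCS spaces under GCH}, arXiv:0712.0584.

\bibitem{MS2} J. C. Mart\'{\i}nez and L. Soukup, {\em Superatomic
Boolean algebras constructed from strongly unbounded functions},
arXiv:1004.4798.

\bibitem{MS3} J. C. Mart\'{\i}nez and L. Soukup, {\em A consistency
result on long cardinal sequences}, Ann. Pure Appl. Logic 172 (2021),
103017.

\bibitem{Mi} T. Miyamoto, {\em Strongly almost disjoint functions,
Kurepa trees, and side condition methods}, RIMS K\^oky\^uroku 1988
(2016).

\bibitem{R} J. Roitman, {\em A very thin thick superatomic Boolean
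algebra}, Algebra Universalis 21 (1985), 137--142.

\end{thebibliography}

\end{document}
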